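\documentclass[12pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,cite}
\newcommand{\Lb}{\ensuremath{\Lambda_b^0}}
\newcommand{\dec}{\ensuremath{\Lambda_b^0\to pK^-\gamma}}
\newcommand{\ag}{\alpha_\gamma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{result}{Result}

\title{\bfseries\boldmath Determining the helicity couplings and the photon
polarisation in the decay \dec}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The differential rate of the decay \dec\ is inverted for interfering $pK^-$
resonances of arbitrary spin. For polarised \Lb\ baryons and generic
parameters, the rate is shown to fix all helicity couplings up to one phase per
photon helicity. The photon and \Lb\ polarisations then follow separately, with
their signs and without form-factor input. If the dipole operators dominate,
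their magnitudes can be obtained at a single $pK^-$ mass with no resonance
model. For unpolarised baryons, all ambiguities of the couplings are classified
and the exact range of photon polarisations allowed by the Dalitz plot is
given. The condition that the line shapes must meet is proven for the
components observed by LHCb, for almost all masses and widths.
\end{abstract}

\section{Introduction}
\label{sec:intro}
The transition $b\to s\gamma$ occurs only through loops in the Standard Model
(SM), and the emitted photon is almost purely left-handed. New particles could
add a right-handed component, which makes the photon polarisation $\ag$ a
sensitive test of the SM. In $\Lb\to\Lambda\gamma$, the weak decay of the
hyperon separates $\ag$ from the \Lb\ polarisation
$P_b$~\cite{Garcia,LHCbLgamma}. The decay \dec\ is easier to reconstruct but
has no such analyser. The methods proposed for it treat an isolated resonance
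of spin at most $3/2$ and measure the product $P_b\ag$~\cite{Legger,Hiller}.

The helicity formalism for interfering resonances in \dec\ was given by
Albrecht, Amhis, Beck and Marin Benito~\cite{AABM}, and the angular
distribution of the dilepton mode is known up to spin $5/2$~\cite{BBK}. The
LHCb collaboration has since fitted the radiative decay with thirteen
resonances and a nonresonant term~\cite{LHCb}. The fit has many minima with
different couplings but similar fit fractions, so the couplings were treated as
nuisance parameters. These works leave open which parameters the decay rate
determines.

Partial answers exist for decays to a baryon and two spinless mesons.
Marangotto~\cite{Marangotto} showed, by counting constraints and with a toy
fit, that the couplings and the polarisation can be measured together in
$\Lambda_c^+\to pK^-\pi^+$, where several decay chains interfere. Gao
\emph{et al.}~\cite{Gao} found that the unpolarised rate for a single chain is
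invariant under a $U(2)$ transformation of the couplings. The radiative decay
is dominated by a single chain, and has an unobserved photon helicity and
additional amplitudes with helicity $3/2$. This work solves the inverse problem
for that case. Its main result is that a polarised sample determines the
couplings, $P_b$ and $\ag$, with no continuous or discrete ambiguity beyond two
unobservable phases.

Section~\ref{sec:rate} gives the decay rate for all spins. The polarised case
is solved in Section~\ref{sec:pol}, and fits to unpolarised data are the
subject of Section~\ref{sec:unpol}. The proofs are collected in the appendices.

\section{General decay rate}
\label{sec:rate}
This section brings the rate of Ref.~\cite{AABM} into a form that can be
inverted. The amplitudes are defined first, followed by the line shapes and the
evaluation of the helicity sums.

\subsection{Helicity amplitudes}
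In the \Lb\ rest frame, let the $z$ axis point along the $pK^-$ momentum, and
let the proton lie in the $xz$ plane with positive $x$ component. The $pK^-$
mass is $m$ and the proton helicity angle is $\theta$. The photon momentum in
the \Lb\ frame is $q$ and the proton momentum in the $pK^-$ frame is $p$. The
components $n=1,\dots,N$ have spin $J_n$, parity $\pi_n$ and line shape
$X_n(m)$, and $N'$ of them have $J_n\geq3/2$. We abbreviate
\begin{equation*}
 k_n=J_n+\tfrac12,\qquad \eta_n=\pi_n(-1)^{k_n},\qquad
 \kappa_n=\eta_nk_n,\qquad \omega_n=\sqrt{k_n^2-1}\ .
\end{equation*}
For \Lb\ spin projection $\nu$, photon helicity $\sigma=\pm1$ and proton
helicity $\mu$, the resonance has helicity $\lambda=\nu+\sigma$ and the
amplitude is~\cite{JW,DPD,AABM}
\begin{equation}\label{eq:amp}
 \mathcal M^\sigma_{\nu\mu}=\sum_n\sqrt{k_n}\,H^n_{\lambda,\sigma}\,X_n(m)\,
 h^n_\mu\,d^{J_n}_{\lambda\mu}(\theta)\ .
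\end{equation}
Parity conservation in the strong decay gives $h^n_{+1/2}=1$ and
$h^n_{-1/2}=\eta_n$. The couplings are arranged in two $N\times2$ matrices,
$a=(a^+,a^-)$ and $b=(b^+,b^-)$, with
\begin{equation*}
 a^+_n=H^n_{1/2,1},\quad a^-_n=\eta_nH^n_{-1/2,-1},\quad
 b^+_n=H^n_{3/2,1},\quad b^-_n=\eta_nH^n_{-3/2,-1},
\end{equation*}
where $b_n^\pm=0$ for $J_n=1/2$. In terms of the widths $\Gamma_\sigma$ for the
two photon helicities, $\ag=(\Gamma_--\Gamma_+)/(\Gamma_-+\Gamma_+)$.

The dipole operators $\mathcal O_7$ and $\mathcal O_7'$ produce only
$\sigma=-1$ and $\sigma=+1$, respectively. Parity exchanges them and relates
their helicity amplitudes by the factor $-\eta_n$, which does not depend on
$\lambda$~\cite{JW}. If they are the only contributions, then
\begin{equation}\label{eq:dipole}
 a^\sigma=c_\sigma\hat a,\qquad b^\sigma=c_\sigma\hat b,\qquad
 |c_\mp|^2=\tfrac12(1\pm\ag)\ ,
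\end{equation}
with $|c_+/c_-|=|\mathcal C_7'/\mathcal C_7|$ and unknown hadronic vectors
$\hat a,\hat b$. This case is called \emph{dipole dominance}. It is assumed
only where stated.

\subsection{Line shapes}
\label{sec:shapes}
With $s=m^2$, the relativistic Breit--Wigner function of
Refs.~\cite{AABM,LHCb} is, up to a constant,
\begin{equation}\label{eq:bw}
 X_n=\frac{f_n}{M_n-s-i\gamma_n\rho_n},\quad
 f_n=\frac{q^{L_n}p^{l_n}}{\sqrt{\chi_{L_n}(R_b^2q^2)\,\chi_{l_n}(R^2p^2)}},
 \quad \rho_n=\frac{p^{2l_n+1}}{m\,\chi_{l_n}(R^2p^2)}\ .
\end{equation}
Here $M_n$ is the squared mass, $\gamma_n$ is proportional to the width, $l_n$
is the $pK^-$ orbital angular momentum and $R,R_b>0$ are radii. The
Blatt--Weisskopf polynomial $\chi_l$ has degree $l$ and $\chi_l(0)\neq0$. The
line shapes are taken as known. All couplings of a resonance are given the
production barrier of the lowest wave, $L_n=\max(J_n-3/2,0)$.
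References~\cite{AABM,LHCb} use one barrier per $LS$ coupling, and the small
difference is discussed in Section~\ref{sec:params}.

The interference terms can be told apart if the following condition holds on
the fitted mass interval:
\begin{equation}\label{eq:indep}
 \text{the $N^2$ functions $X_nX_r^*$ are linearly independent.}
\end{equation}
This is not automatic. For two resonances with equal quantum numbers and
constant widths, the four products are quadratic polynomials in $s$ times a
common factor, and multiple solutions are known to occur~\cite{Bukin,Zhu}.
Bukin~\cite{Bukin} observed that mass-dependent widths lift this degeneracy.
The statement needed here is proven in Appendix~\ref{app:shapes}.

\begin{result}\label{res:shapes}
Condition~\eqref{eq:indep} holds for all masses and widths outside a set of
measure zero in each of the following cases.
\begin{enumerate}
\item[(i)] The line shapes are given by Eq.~\eqref{eq:bw} and, for every $l$,
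at most $4l+4$ of them have $l_n\leq l$.
\item[(ii)] The components are those of the default model of Ref.~\cite{LHCb}:
twelve resonances described by Eq.~\eqref{eq:bw}, the $\Lambda(1405)$ with a
Flatt\'e shape, and a nonresonant $3/2^-$ term $X=p^2$.
\end{enumerate}
\end{result}

\subsection{The rate for arbitrary spins}
Let the \Lb\ polarisation vector be $P_b\hat e$, where $\hat e$ is a known axis
and $-1\leq P_b\leq1$. The orientation $\Omega$ of the decay enters only
through the components of $\hat e$ in the frame defined above, as in the
polarimeter description of Ref.~\cite{LHCbPolarimeter}:
\begin{equation}\label{eq:rate}
 \frac{\mathrm d\Gamma}{\mathrm dm\,\mathrm d\cos\theta\,\mathrm d\Omega}
 \propto pq\left[W(m,\theta)+\hat e\cdot\vec V(m,\theta)\right].
\end{equation}
Averaging over $\Omega$ with weights $1$ and $3\hat e_i$ isolates $W$ and
$V_i$. These four functions contain all the information in the rate.
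Appendix~\ref{app:sums} shows that
\begin{align}
 W&=\sum_{n,r}X_nX_r^*\left[G^a_{nr}K^{11}_{nr}+G^b_{nr}K^{33}_{nr}\right],
 \label{eq:W}\\
 V_z&=\sum_{n,r}X_nX_r^*\left[-\Delta^a_{nr}K^{11}_{nr}
       +\Delta^b_{nr}K^{33}_{nr}\right],\label{eq:Vz}\\
 V_x+iV_y&=2\sum_{n,r}X_nX_r^*\left[t^+_{nr}K^{31}_{nr}
       -(t^-_{rn})^*K^{31}_{rn}\right].\label{eq:Vt}
\end{align}
The parameters appear in the matrices
\begin{equation}\label{eq:bilinears}
 G^a=\sum_\sigma a^\sigma a^{\sigma\dagger},\qquad
 \Delta^a=P_b\sum_\sigma\sigma\,a^\sigma a^{\sigma\dagger},\qquad
 t^\sigma=P_b\,b^\sigma a^{\sigma\dagger},
\end{equation}
and in $G^b$ and $\Delta^b$, which are defined in the same way from $b$. The
angular functions are
\begin{align}
 K^{11}_{nr}&=\sum_jg_j\,P_j(\cos\theta),\qquad
 g_j=2\sqrt{k_nk_r}\,\langle J_n\,\tfrac12;J_r\,{-\tfrac12}|j\,0\rangle^2,
 \notag\\
 K^{33}_{nr}&=\sum_jg_j\,
 \frac{\kappa_n^2+\kappa_r^2-\kappa_n\kappa_r-1-j(j+1)}{\omega_n\omega_r}\,
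 P_j(\cos\theta),\label{eq:K}\\
 K^{31}_{nr}&=-\frac{\sin\theta}{\omega_n}\sum_{j\geq1}g_j
 \left[1+\frac{\kappa_r(\kappa_n-\kappa_r)}{j(j+1)}\right]P_j'(\cos\theta)\ .
 \notag
\end{align}
The $P_j$ are Legendre polynomials, and the sums run over
$|J_n-J_r|\leq j\leq J_n+J_r$ with $(-1)^j=\pi_n\pi_r$. A function is zero if
it would assign helicity $3/2$ to a state of spin $1/2$.

\section{The case of polarised \Lb\ baryons}
\label{sec:pol}
Polarised \Lb\ baryons are produced, for example, in $Z$ decays. This section
first solves for all parameters of the isobar model. The solution is then
specialised to dipole dominance, where the line shapes can also be dispensed
with.

\subsection{Unique solution for the couplings}
Equation~\eqref{eq:Vt} attaches $K^{31}_{nr}$ to right-handed photons and
$K^{31}_{rn}$ to left-handed photons. For $J_n=J_r$ these functions coincide.
For $J_n\neq J_r$ they do not, so the interference between different spins
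resolves the photon helicity although it is summed over. This leads to the main
result, proven in Appendix~\ref{app:inverse}.

\begin{result}\label{res:pol}
Assume condition~\eqref{eq:indep}. Then the rate determines $G^{a}$, $G^b$,
$\Delta^{a}$, $\Delta^b$ and all $t^\pm_{nr}$ with $J_n\neq J_r$. Suppose
further that $P_b\neq0$ and that
\begin{equation}\label{eq:pair}
 |b^+_na^+_r|\neq|b^-_na^-_r|\quad\text{for at least one pair with }
 J_n\neq J_r\ .
\end{equation}
Then, for that pair,
\begin{equation}\label{eq:Pb}
 P_b=\frac{2\left(|t^+_{nr}|^2-|t^-_{nr}|^2\right)}
 {G^b_{nn}\Delta^a_{rr}+G^a_{rr}\Delta^b_{nn}}\ .
\end{equation}
A second set of parameters gives the same rate if and only if it has the same
$P_b$ and its couplings are $e^{i\phi_\sigma}(a^\sigma,b^\sigma)$ for two
phases $\phi_\pm$.
\end{result}

In particular, the photon polarisation is fixed with its sign, both for the
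full decay and for each resonance. The normalisation of the rate cancels in
$P_b$ and in $\ag$. For left-handed photons, Eq.~\eqref{eq:pair} asks only for
one nonzero helicity-$3/2$ coupling and one nonzero helicity-$1/2$ coupling at
a different spin. Some condition of this kind is necessary: under dipole
dominance with $\hat b=0$, the rate depends on $P_b$ and $\ag$ only through
their product.

\subsection{Simplifications for dipole dominance}
With Eq.~\eqref{eq:dipole}, $t^\sigma=|c_\sigma|^2\,t$, where
$t=P_b\hat b\hat a^\dagger$. Every pair with $J_n\neq J_r$ and $t_{nr}\neq0$
therefore gives
\begin{equation}\label{eq:ratio}
 \ag=\frac{t^-_{nr}-t^+_{nr}}{t^-_{nr}+t^+_{nr}}\ .
\end{equation}
The form factors and $P_b$ cancel in this ratio. Its reality and its
independence of the pair are tests of dipole dominance.

As an example, take $n=\Lambda(1520)$ and $r=\Lambda(1600)$, with quantum
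numbers $3/2^-$ and $1/2^+$. Here $K^{31}_{nr}=-\sqrt{3/2}\,\sin\theta$, and
the interference of the two states contributes
\begin{equation*}
 (V_x,V_y)=\sqrt6\,\sin\theta\,\left(\ag\re Z,\,-\im Z\right),\qquad
 Z=t_{nr}X_nX_r^*\ .
\end{equation*}
Across the narrow $\Lambda(1520)$ peak, $Z$ approximately follows a circle. In
the $(V_x,V_y)$ plane this circle becomes an ellipse. Its axis ratio is
$|\ag|$, and its sense of rotation gives the sign of $\ag$. The idea of using
Breit--Wigner phases to analyse the photon helicity goes back to the study of
$B\to K\pi\pi\gamma$ in Ref.~\cite{GGPR}.

\subsection{Determination without line shapes}
Now fix $m$, and let the products $\hat a_nX_n$ and $\hat b_nX_n$ be arbitrary
complex partial waves, with any finite maximum spin. The following relations
are derived in Appendix~\ref{app:collinear}.

\begin{result}\label{res:free}
Assume dipole dominance and $\partial V_y/\partial\theta\neq0$ at $\theta=0$.
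Then $\xi\equiv P_b\ag$ equals $V_z/W$ at $\theta=0$, and
\begin{equation}\label{eq:free}
 \ag^2\leq\frac{\xi^2W^2-V_z^2-V_x^2}{V_y^2}
\end{equation}
wherever $V_y\neq0$, with equality in the limit $\theta\to0$. The same
statements hold with $\theta=\pi$ in place of $\theta=0$.
\end{result}

The value of $\xi$ follows from angular momentum conservation for collinear
momenta, an argument used for $B^-\to\Lambda\bar p\gamma$ in
Ref.~\cite{Pakhlov}. Equation~\eqref{eq:free} is the new relation that
separates the two factors of $\xi$.

The limit can be computed from angular moments of the whole sample at this
mass. Expand $W=\sum w_jP_j$, $V_z=\sum z_jP_j$, $V_x=\sin\theta\sum x_jP_j'$
and $V_y=\sin\theta\sum y_jP'_j$, and write $[w]=\sum_jj(j+1)w_j/2$, and
likewise for $x,y,z$. Since $P_j(1)=1$ and $P_j'(1)=j(j+1)/2$,
\begin{equation}\label{eq:moments}
 \xi=\frac{\sum_jz_j}{\sum_jw_j},\qquad
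 \ag^2=\frac{\left([z]-\xi[w]\right)\sum_jz_j-[x]^2}{[y]^2}\ .
\end{equation}
For $\ag\neq0$ this fixes $(P_b,\ag)$ up to a common sign. No method that
leaves the partial waves free can do better. Conjugating all partial waves,
exchanging $\sigma=\pm1$ and reversing $P_b$ leaves the rate unchanged, as
noted for the dilepton mode in Ref.~\cite{Dey}. In Result~\ref{res:pol} this
ambiguity is removed by the known phase motion of the resonances.

\section{Fitting the unpolarised decay rate}
\label{sec:unpol}
At the LHC, $P_b$ is compatible with zero~\cite{LHCbPol}, so that only $W$ is
available. This section lists all solutions of such a fit, counts its
parameters and identifies its observables.

\subsection{Ambiguities and number of fit parameters}
\label{sec:params}
The solutions are classified in Appendix~\ref{app:inverse}.

\begin{result}\label{res:unpol}
Assume condition~\eqref{eq:indep}. The couplings $(a,b)$ and $(a',b')$ give the
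same $W$ if and only if
\begin{equation}\label{eq:U2}
 a'=aU_a,\qquad b'=bU_b,\qquad U_a,U_b\in U(2)\ .
\end{equation}
\end{result}

The factor $U_a$ is the transformation of Ref.~\cite{Gao}, and such freedoms
are familiar from spin-density matrices of limited rank~\cite{Chung}. What is
added here is the independent factor $U_b$ and, through
Result~\ref{res:shapes}, the proof that no other solution exists.

If $a$ and $b$ have rank two, the likelihood has seven flat directions besides
the overall phase and scale. The ambiguity is removed by choosing two
resonances with independent rows of $a$, imposing $a_1^+=0$, $a_1^->0$ and
$a_2^+>0$, and doing the same for $b$. A normalised fit then has $4(N+N')-9$
real parameters. Under dipole dominance, $G^a=\hat a\hat a^\dagger$ and
$G^b=\hat b\hat b^\dagger$ for any value of $\mathcal C_7'$. One may then set
$a^+=b^+=0$, which leaves $2(N+N')-3$ parameters. For the thirteen resonances
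of Ref.~\cite{LHCb}, $N'=8$. The 82 real parameters that follow from the
counting of Ref.~\cite{AABM} reduce to 75 in general, and to 39 under dipole
dominance.

With one production barrier per $LS$ coupling, the helicity couplings acquire a
weak mass dependence. Equation~\eqref{eq:U2} still leaves $W$ exactly
invariant, but leads slightly out of the parametrisation. At large $q$ the
barrier is proportional to $1-L(L+1)/(2R_bq)^2+\dots$. For
$R_b=5\,\mathrm{GeV}^{-1}$ and $m<2.5\,\mathrm{GeV}$~\cite{LHCb}, $q$ lies
between $2.25$ and $2.63\,\mathrm{GeV}$, and this factor varies by about
$5\times10^{-4}\,L(L+1)$. In such a fit, only this small and model-dependent
effect lifts the flat directions. This may account for part of the instability
reported in Ref.~\cite{LHCb}.

\subsection{Fit fractions and bound on the photon polarisation}
Define the overlap matrix
$O_{rn}=\delta_{\kappa_r\kappa_n}\int pq\,X_r^*X_n\,\mathrm dm$. Only $j=0$
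survives the integration of Eq.~\eqref{eq:W} over $\cos\theta$, so that the
total width is $\Gamma=\tr O(G^a+G^b)$ up to a constant. The fit fractions are
$O_{nn}(G^a+G^b)_{nn}/\Gamma$, and the interference fractions are
$2\re[O_{rn}(G^a+G^b)_{nr}]/\Gamma$. By Result~\ref{res:unpol} they are unique,
and so are their separate helicity-$1/2$ and helicity-$3/2$ parts. The photon
polarisation is not unique, but it is constrained, as shown in
Appendix~\ref{app:inverse}.

\begin{result}\label{res:bound}
Assume condition~\eqref{eq:indep}. The values of $\ag$ compatible with a given
$W$ are exactly those with $|\ag|\leq\alpha_{\max}$, where
\begin{equation}\label{eq:bound}
 \alpha_{\max}=\frac1\Gamma\sum_{G=G^a,\,G^b}
 \sqrt{2\tr\left[(OG)^2\right]-\left[\tr OG\right]^2}\ .
\end{equation}
Moreover, $\alpha_{\max}<1$ if and only if $G^a$ or $G^b$ has rank two.
\end{result}

An unpolarised sample can thus show that each photon helicity carries at least
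a fraction $(1-\alpha_{\max})/2$ of the rate. Dipole dominance predicts
$\alpha_{\max}=1$ for any Wilson coefficients. A smaller value would point to
contributions beyond the local dipole operators, such as charm loops, or to an
incomplete resonance model. Baryons and antibaryons must be fitted separately
in this test unless $CP$ violation is negligible.

\section{Conclusions}
The rate of \dec\ has been inverted for arbitrary resonance spins. For
polarised baryons, the interference between different spins determines all
couplings up to two phases, together with $P_b$ and $\ag$. Under dipole
dominance, $\ag$ is a ratio of interference coefficients, and $|\ag|$ can be
obtained from angular moments alone. For unpolarised baryons, the solutions
form a single $U(2)\times U(2)$ orbit, which gives unique fit fractions and a
sharp bound on $|\ag|$.

These statements concern the exact distribution. The statistical precision and
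the effect of detector resolution have not been studied. The separation of
$P_b$ and $\ag$ relies on the helicity-$3/2$ amplitudes, which are expected to
be suppressed~\cite{Hiller}. The coefficients in Eq.~\eqref{eq:ratio} are of
first order in these amplitudes, whereas Eqs.~\eqref{eq:Pb}
and~\eqref{eq:moments} require terms of second order. Finally,
Result~\ref{res:shapes} does not certify any one numerical choice of masses and
widths. For a given choice, condition~\eqref{eq:indep} is checked by computing
the Gram determinant of the products $X_nX_r^*$.

\appendix
\section{Evaluation of the helicity sums}
\label{app:sums}
Define the two-component vectors
\begin{equation*}
 A^\sigma_\mu=\sum_n\sqrt{k_n}\,a_n^\sigma X_nh^n_\mu d^{J_n}_{1/2,\mu},\qquad
 B^\sigma_\mu=\sum_n\sqrt{k_n}\,b_n^\sigma X_nh^n_\mu d^{J_n}_{3/2,\mu},
\end{equation*}
and $C^\sigma=\sum_\mu B^\sigma_\mu A^{\sigma*}_\mu$. The relations
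$d^J_{-\lambda,-\mu}=(-1)^{\lambda-\mu}d^J_{\lambda\mu}$ and
$h^n_{-\mu}=\eta_nh^n_\mu$ turn Eq.~\eqref{eq:amp} into
\begin{align*}
 \left(\mathcal M^+_{1/2,\mu},\,\mathcal M^+_{-1/2,\mu}\right)
 &=\left(B^+_\mu,\,A^+_\mu\right),\\
 \left(\mathcal M^-_{1/2,-\mu},\,\mathcal M^-_{-1/2,-\mu}\right)
 &=(-1)^{1/2-\mu}\left(A^-_\mu,\,-B^-_\mu\right).
\end{align*}
The rate is proportional to $\sum\mathcal M^\sigma_{\nu\mu}
(1+P_b\,\hat e\cdot\vec\tau)_{\nu\nu'}\mathcal M^{\sigma*}_{\nu'\mu}$, where
$\vec\tau$ are the Pauli matrices. This gives Eq.~\eqref{eq:rate} with
\begin{equation}\label{eq:AB}
\begin{gathered}
 W=\sum_\sigma\left(|A^\sigma|^2+|B^\sigma|^2\right),\qquad
 V_z=P_b\sum_\sigma\sigma\left(|B^\sigma|^2-|A^\sigma|^2\right),\\
 V_x+iV_y=2P_b\left(C^+-C^{-*}\right).
\end{gathered}
\end{equation}
Equations~\eqref{eq:W}--\eqref{eq:Vt} follow with
\begin{equation}\label{eq:Kdef}
 K^{2\lambda,2\lambda'}_{nr}=\sqrt{k_nk_r}\sum_\mu h^n_\mu h^r_\mu\,
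 d^{J_n}_{\lambda\mu}\,d^{J_r}_{\lambda'\mu}\ .
\end{equation}

To evaluate this sum, let $u_j(\mu)=\langle J_n\,\mu;J_r\,{-\mu}|j\,0\rangle$
and use the standard Clebsch--Gordan series
\begin{equation*}
 d^{J_n}_{\lambda\mu}d^{J_r}_{\lambda'\mu}=(-1)^{\lambda'-\mu}\sum_j
 \langle J_n\,\lambda;J_r\,{-\lambda'}|j,\lambda-\lambda'\rangle\,
 u_j(\mu)\,d^j_{\lambda-\lambda',0}\ .
\end{equation*}
Since $u_j(-\mu)=(-1)^{J_n+J_r-j}u_j(\mu)$, the term $\mu=-1/2$ in
Eq.~\eqref{eq:Kdef} is, for each $j$, $\pi_n\pi_r(-1)^j$ times the term
$\mu=+1/2$. This gives the selection rule on $j$ and the expression for
$K^{11}$. For the allowed $j$, $u_j(-\frac12)=-\eta_n\eta_ru_j(\frac12)$.

The eigenvalue equation of $(\vec J_n+\vec J_r)^2$ for $|j\,0\rangle$,
projected on the state with projections $(\frac12,-\frac12)$, reads
\begin{equation*}
 \left[j(j+1)-k_n^2-k_r^2+1\right]u_j(\tfrac12)
 =\omega_n\omega_r\,u_j(\tfrac32)+k_nk_r\,u_j(-\tfrac12)\ .
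\end{equation*}
Hence $\omega_n\omega_ru_j(\frac32)=
[j(j+1)-\kappa_n^2-\kappa_r^2+\kappa_n\kappa_r+1]\,u_j(\frac12)$, which gives
$K^{33}$. Applying the raising operator to $|j\,0\rangle$ yields
\begin{align*}
 \sqrt{j(j+1)}\,\langle J_n\,\tfrac32;J_r\,{-\tfrac12}|j\,1\rangle
 &=\omega_nu_j(\tfrac12)+\omega_ru_j(\tfrac32)\\
 &=\frac{j(j+1)+\kappa_r(\kappa_n-\kappa_r)}{\omega_n}\,u_j(\tfrac12)\ .
\end{align*}
Together with $d^j_{10}=-\sin\theta\,P_j'/\sqrt{j(j+1)}$, this gives $K^{31}$.

\section{Inversion of the decay rate}
\label{app:inverse}
\paragraph{Independence of the angular functions.}
At small angles $d^J_{\lambda\mu}=O(\theta^{|\lambda-\mu|})$, with
$d^J_{1/2,1/2}\to1$ and $d^{J_n}_{3/2,1/2}\simeq-\omega_n\theta/2$. The leading
terms of Eq.~\eqref{eq:Kdef} are therefore
\begin{equation*}
 \left(K^{11}_{nr},\,K^{31}_{nr},\,K^{33}_{nr}\right)\simeq\sqrt{k_nk_r}
 \left(1,\,-\tfrac12\omega_n\theta,\,\tfrac14\omega_n\omega_r\theta^2\right).
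\end{equation*}
Thus none of the functions allowed by the spins vanishes identically, and
$K^{11}_{nr}$ and $K^{33}_{nr}$ are linearly independent for
$J_n,J_r\geq3/2$. In that case Eq.~\eqref{eq:K} implies that $g_j\neq0$ for at
least two values $j_1\neq j_2$.

If in addition $J_n\neq J_r$, then $j_1,j_2\geq1$. The coefficients of
$\sin\theta\,P'_{j_1}$ and $\sin\theta\,P'_{j_2}$ in $K^{31}_{nr}$ and
$K^{31}_{rn}$ form a $2\times2$ matrix with determinant
\begin{equation*}
 \frac{g_{j_1}g_{j_2}}{\omega_n\omega_r}\left(k_n^2-k_r^2\right)
 \left[\frac1{j_1(j_1+1)}-\frac1{j_2(j_2+1)}\right]\neq0\ ,
\end{equation*}
so these two functions are also independent.

By condition~\eqref{eq:indep}, each square bracket in
Eqs.~\eqref{eq:W}--\eqref{eq:Vt} is determined as a function of $\theta$. If
one of the two spins is $1/2$, the bracket has at most one term. Otherwise the
independence just shown applies. It follows that $W$ determines $G^{a}$ and
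$G^b$, that $V_z$ determines $\Delta^{a}$ and $\Delta^b$, and that $V_x+iV_y$
determines $t^\pm_{nr}$ for $J_n\neq J_r$.

\paragraph{Proof of Result~\ref{res:pol}.}
Let $\epsilon=|b_n^+a_r^+|^2-|b_n^-a_r^-|^2$. For any set of parameters,
Eq.~\eqref{eq:bilinears} gives
\begin{equation*}
 G^b_{nn}\Delta^a_{rr}+G^a_{rr}\Delta^b_{nn}=2P_b\,\epsilon,\qquad
 |t^+_{nr}|^2-|t^-_{nr}|^2=P_b^2\,\epsilon\ .
\end{equation*}
Both left-hand sides are fixed by the rate, and the first is nonzero by
assumption. Every solution therefore has the polarisation given by
Eq.~\eqref{eq:Pb}. Next,
\begin{equation*}
 a^\sigma a^{\sigma\dagger}=\tfrac12\left(G^a+\sigma\Delta^a/P_b\right),\qquad
 b^\sigma b^{\sigma\dagger}=\tfrac12\left(G^b+\sigma\Delta^b/P_b\right).
\end{equation*}
Any other solution thus has couplings $e^{i\phi_\sigma}a^\sigma$ and
$e^{i\psi_\sigma}b^\sigma$, which multiplies $t^\sigma$ by
$e^{i(\psi_\sigma-\phi_\sigma)}$.

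By Eq.~\eqref{eq:pair}, the measured element $t^\sigma_{nr}$ is nonzero for at
least one $\sigma$. For this helicity $\psi_\sigma=\phi_\sigma$, and the whole
matrix $t^\sigma$ is fixed. Subtracting its contribution from
Eq.~\eqref{eq:Vt} leaves at most one term in each bracket, so $t^{-\sigma}$ is
fixed as well. If $t^{-\sigma}\neq0$, then $\psi_{-\sigma}=\phi_{-\sigma}$. If
$t^{-\sigma}=0$, one of $a^{-\sigma}$ and $b^{-\sigma}$ vanishes, and its phase
can be chosen equal to the other. Conversely, the phases $\phi_\pm$ cancel in
Eq.~\eqref{eq:bilinears}.

\paragraph{Proof of Result~\ref{res:unpol}.}
The function $W$ determines, and is determined by, $G^a=aa^\dagger$ and
$G^b=bb^\dagger$. Both are invariant under Eq.~\eqref{eq:U2}. If
$aa^\dagger=a'a'^\dagger$, then $|a^\dagger v|=|a'^\dagger v|$ for all
$v\in\mathbb C^N$. The map $a^\dagger v\mapsto a'^\dagger v$ is thus a
well-defined isometry between subspaces of $\mathbb C^2$. It extends to a
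unitary matrix $U_a^\dagger$, and $a'=aU_a$. The same argument applies to $b$.

\paragraph{Proof of Result~\ref{res:bound}.}
The width $\Gamma_\sigma$ is the diagonal element $\sigma\sigma$ of
$a^\dagger Oa+b^\dagger Ob$. Let $\varepsilon_1\geq\varepsilon_2\geq0$ be the
eigenvalues of $a^\dagger Oa$. As $U_a$ runs over $U(2)$, the difference of the
diagonal elements of $U_a^\dagger a^\dagger OaU_a$ takes exactly the values
between $\pm(\varepsilon_1-\varepsilon_2)$. By cyclicity of the trace,
\begin{equation*}
 (\varepsilon_1-\varepsilon_2)^2=2\tr\left[(OG^a)^2\right]-[\tr OG^a]^2\ .
\end{equation*}
The same holds for $b$. Since $U_a$ and $U_b$ are independent and exhaust the
solutions, the two intervals add, which gives Eq.~\eqref{eq:bound}. The bound
equals one exactly when $\varepsilon_2=0$ for both $a$ and $b$.
Condition~\eqref{eq:indep} makes the $X_n$ independent and hence $O$ positive
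definite, so this means that both ranks are at most one.

\section{The collinear limit}
\label{app:collinear}
Under dipole dominance, $A^\sigma=c_\sigma A$ and $B^\sigma=c_\sigma B$. With
$C=\sum_\mu B_\mu A_\mu^*$, Eq.~\eqref{eq:AB} becomes
\begin{equation*}
 W=|A|^2+|B|^2,\quad V_z=\xi\left(|A|^2-|B|^2\right),\quad
 V_x=-2\xi\re C,\quad V_y=2P_b\im C\ .
\end{equation*}
At $\theta=0$ the vector $B$ vanishes, and the nonzero slope of $V_y$ requires
$A\neq0$. Hence $V_z/W=\xi$ there. Lagrange's identity gives, for all $\theta$,
\begin{align*}
 \xi^2W^2-V_z^2-V_x^2-\ag^2V_y^2&=4\xi^2\left(|A|^2|B|^2-|C|^2\right)\\
 &=4\xi^2\left|A_{1/2}B_{-1/2}-A_{-1/2}B_{1/2}\right|^2 .
\end{align*}
The right-hand side is not negative, which proves the
inequality~\eqref{eq:free}. From $d^J_{\lambda\mu}=O(\theta^{|\lambda-\mu|})$,
the amplitudes $A_{-1/2}$ and $B_{1/2}$ are $O(\theta)$ and $B_{-1/2}$ is
$O(\theta^2)$. The right-hand side is therefore $O(\theta^4)$, while
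$V_y^2/\theta^2$ tends to a nonzero constant. This proves equality in the
limit. Near $\theta=\pi$, one has
$d^J_{\lambda\mu}=O((\pi-\theta)^{|\lambda+\mu|})$, and the argument is the
same with the proton helicities exchanged.

Equation~\eqref{eq:moments} follows from the leading terms
$\xi W+V_z\simeq2\sum_jz_j$, $\xi W-V_z\simeq\theta^2([z]-\xi[w])/2$,
$V_x\simeq\theta[x]$ and $V_y\simeq\theta[y]$.

\section{Independence of the line-shape products}
\label{app:shapes}
The proof of Result~\ref{res:shapes} continues a linear relation to the complex
poles of one line shape. There are enough poles to eliminate that resonance,
and the step is then repeated.

The functions $f_n$ and $\rho_n$ are algebraic in $s$ and do not depend on the
masses and widths. They are therefore meromorphic on one fixed compact
connected Riemann surface $\mathcal R$ over the $s$ plane. Let $E$ be the
finite set of values of $s$ above which $\mathcal R$ is ramified or one of
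these functions has a zero or a pole. On the physical interval, $X_n^*$ equals
the meromorphic function $\bar X_n=f_n/(M_n-s+i\gamma_n\rho_n)$. A relation
\begin{equation}\label{eq:relation}
 \sum_{n,r}T_{nr}X_n\bar X_r=0
\end{equation}
on that interval thus holds on all of $\mathcal R$. If $T$ is a solution, so is
$T^\dagger$. It is enough to show that every Hermitian solution vanishes.

\paragraph{Poles.}
Fix a resonance $n$ of the form~\eqref{eq:bw} with $l_n=l$. Write $p^2=Y/(4s)$
with $Y=[s-(m_p+m_K)^2][s-(m_p-m_K)^2]$. The polynomial
$Q=(4s)^l\chi_l(R^2p^2)$ has degree $2l$ and no root in common with $Y$.
Provided $Y(M_n)\neq0$, the rational function
\begin{equation*}
 \frac{(M_n-s)^2}{\rho_n^2}=\frac{4s^2Q^2(M_n-s)^2}{Y^{2l+1}}
\end{equation*}
has degree $D=4l+4$. For all but finitely many $\gamma_n$, it takes the value
$-\gamma_n^2$ at $D$ distinct finite points $s_1,\dots,s_D$ outside $E$. As
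$\rho_n^2$ has zeros of odd order, $\rho_n$ is not rational, and both of its
signs occur above each $s_i$. There is hence a point $\zeta_i\in\mathcal R$
above $s_i$ with $M_n-s_i=i\gamma_n\rho_n(\zeta_i)$. At this point $X_n$ has a
pole, while
\begin{equation}\label{eq:own}
 \bar X_n(\zeta_i)=\frac{f_n(\zeta_i)}{2(M_n-s_i)}
\end{equation}
is finite and nonzero. For almost all parameters of the other components, their
$X_r$ and $\bar X_r$ are finite at every $\zeta_i$. Dividing
Eq.~\eqref{eq:relation} by $X_n$ and evaluating at these points gives
\begin{equation}\label{eq:row}
 \sum_rT_{nr}v_r=0,\qquad
 v_r=\left(\bar X_r(\zeta_1),\dots,\bar X_r(\zeta_D)\right)\in\mathbb C^D .
\end{equation}

\paragraph{Independence of the vectors $v_r$.}
For $r\neq n$, the values taken by $v_r$ as $(M_r,\gamma_r)$ varies span
$\mathbb C^D$. Otherwise the rational function
\begin{equation*}
 \sum_{i=1}^D\frac{\beta_i\,f_r(\zeta_i)}{M_r-s_i+i\gamma_r\rho_r(\zeta_i)}
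\end{equation*}
of $(M_r,\gamma_r)$ would vanish identically for some $\beta\neq0$. This is
impossible, because at $\gamma_r=0$ its terms have distinct poles in $M_r$ and
$f_r(\zeta_i)\neq0$.

Take a set $S$ of at most $D$ components that contains $n$. Starting from
$v_n\neq0$, the parameters of the others can be chosen one at a time so that
each new vector lies outside the span of the previous ones. Some maximal minor
of $(v_r)_{r\in S}$ is then a nonzero rational function of these parameters,
and vanishes only on a null set. By Fubini's theorem, the vectors
$(v_r)_{r\in S}$ are independent for almost all masses and widths. There are
finitely many pairs $(n,S)$, so one null set serves for all of them.

\paragraph{Case (i).}
Proceed downwards in $l$. Suppose that the rows and columns of $T$ with $l_r>l$
vanish, which is trivially true for the largest $l$. At most $4l+4$ components
remain. For each $n$ with $l_n=l$, Eq.~\eqref{eq:row} then forces row $n$ to
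vanish, and Hermiticity does the same for column $n$. After the step $l=0$ one
has $T=0$.

\paragraph{Case (ii).}
The model has $1,1,2,3,3,2$ Breit--Wigner resonances with
$l=5,4,3,2,1,0$~\cite[Table~1]{LHCb}. The Flatt\'e term $F$ has $f_F=1$ and
$\rho_F=(p+\varrho\,p')/m$, where $p'$ is the $\Sigma\pi$ momentum and
$\varrho$ is a fixed constant. It is kept until the end, together with the
nonresonant term $X_0=p^2$. The numbers of components present at the six steps
are $14,13,12,10,7,4$, which do not exceed $D=24,20,16,12,8,4$.

The spanning argument applies to $v_F$ without change. The vector $v_0$ has no
free parameter, so the construction must start from the pair $v_n,v_0$. By
Eq.~\eqref{eq:own}, this pair is dependent only if $\varphi=(M_n-s)p^2/f_n$
takes the same value at all $\zeta_i$. For $l=0$, $\varphi$ is a rational
function of $s$ of degree $3<D$. For $l\geq1$ one has $L_n\leq l-1$, and $q$ is
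linear in $s$. Then $\varphi^2$ is rational, of degree at most
$2+2L_n+2\max(l,2)<D$, and it is not constant for $M_n\notin E$. In neither
case can one value be taken at $D$ distinct points $s_i$. The elimination of
the twelve resonances therefore proceeds as before.

The remaining relation, divided by $|X_F|^2$, reads
\begin{equation*}
 T_{FF}+2p^2\left[(M_F-s)\re T_{F0}-\gamma_F\rho_F\im T_{F0}\right]
 +T_{00}\,p^4|X_F|^{-2}=0\ .
\end{equation*}
Expand it in $p$ at the $pK^-$ threshold, where $s$ and $p'$ are even functions
of $p$. The order $p^0$ gives $T_{FF}=0$, and the order $p^3$ gives
$\im T_{F0}=0$. For $M_F\neq(m_p+m_K)^2$ the order $p^2$ then gives
$\re T_{F0}=0$, and finally $T_{00}=0$.

\end{document}
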